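\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}^2}
\newcommand{\Hh}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Direct Proof of the Comparison Theorem for BSDEs with L\'evy Jumps
and an Extended Monotonic Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0pt
\parskip 4pt
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Geiss and Steinicke (2018)
for backward SDEs with jumps. Truncating the difference of the jump integrands
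from below gives a pointwise inequality which holds for every L\'evy measure.
The theorem then follows from It\^o's formula and the Bihari--LaSalle
inequality, without approximating the driving process and without a change of
measure. In a separate argument we obtain the accompanying existence and
uniqueness theorem from martingale representation and an explicit backward
scheme.
\end{abstract}

\textit{Keywords:} Backward stochastic differential equation; L\'evy process;
comparison theorem; Osgood condition

\textit{Mathematics Subject Classification:} 60H10

\section{Introduction}

Let $W$ be the Brownian part and $\tilde N$ the compensated jump measure of a
L\'evy process with L\'evy measure $\nu$, and put $\R_0:=\R\setminus\{0\}$. This
note concerns the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)ds-\int_t^T Z_sdW_s
-\int_{]t,T]\times\R_0}U_s(x)\tilde N(ds,dx),
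\end{equation}
and the question whether ordered data $\xi\le\xi'$, $f\le f'$ produce ordered
solutions $Y\le Y'$.

For Lipschitz generators and Brownian noise the answer is yes, see El Karoui et
al.\ \cite{EPQ}. With jumps it is no in general, by an example of Barles et al.\
\cite[Remark 2.7]{BBP}. Positive results were obtained, among others, by Royer
\cite{Royer}, Yin and Mao \cite{YinMao}, Quenez and Sulem \cite{QS}, and Kruse
and Popier \cite{KP}, who control the increments of $f$ in $u$ by a kernel
bounded below by $-1$. Geiss and Steinicke \cite[Theorem 3.5]{GS} showed that,
for generators with random coefficients and an Osgood type monotonicity in $y$,
it is enough to require
\begin{equation}\label{intro-gamma}
f(s,y,z,u)-f(s,y,z,u')\le\int_{\R_0}(u'-u)\,d\nu\qquad\text{whenever }u\le u'.
\end{equation}
For Lipschitz generators and finite $\nu$, a condition of this form had been
shown to be necessary and sufficient by Zhu \cite[Theorem 3.2]{Zhu}.

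The proof in \cite{GS} applies It\^o's formula to $(Y-Y')_+^2$. It produces a
constant containing $\nu(\R_0)$, as do the related computations of Zhu
\cite{Zhu} and of Hu et al.\ \cite{HSX}. To reach infinite $\nu$, Geiss and
Steinicke remove the small jumps, construct projected generators with the help
of the Jankov--von Neumann theorem, and prove that the resulting solutions
converge. Kremsner and Steinicke \cite{KS}, working in a wider $L^p$-setting,
found a simpler argument without the measurability results. It still relies on
an approximation by processes with finite L\'evy measure.

Our main point is that the constant $\nu(\R_0)$ can be avoided from the start.
Write $d=y-y'>0$ and $v=u-u'$. In \cite{GS} the increment of $f$ is split at
$u'+v\chi_{\{v\ge-d\}}$, which leaves the remainder $d^2\nu(v<-d)$. We split it
at
\[
u'+w,\qquad\text{where }w:=\max(v,-d).
\]
The jump term in It\^o's formula is then exactly
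\begin{equation}\label{identity}
(d+v)_+^2-d^2-2dv=w^2+2d(w-v).
\end{equation}
The first summand absorbs the error from the monotonicity condition, the second
absorbs the error from \eqref{intro-gamma}, and no remainder is left. The use of
$(Y-Y')_+^2$ and of an intermediate point is taken from \cite{GS}. The identity
\eqref{identity} is the half-line case of a formula for the squared distance to
a convex set, which Zhu \cite[Remark 2.7]{Zhu} uses to see that the jump term is
nonnegative. What we add is to let this identity choose the intermediate point.
The approximation theorem \cite[Theorem 3.4]{GS} is then no longer needed, and
we do not reprove it.

The comparison theorem speaks of the solutions of two BSDEs, so for completeness
we also prove the existence and uniqueness theorem \cite[Theorem 3.1]{GS}. The
proof in \cite{GS} truncates the generator and invokes the existence theorem of
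\cite{YinMao}. We use no earlier existence theorem for BSDEs. Instead we run a
variant of the backward Euler scheme (cf.\ \cite{BT,Zhang}) along a grid of
stopping times. Such grids are a familiar device for random coefficients (for
this setting see, e.g., \cite{LXF}), and a one-step error bound of the kind we
need appears, for Lipschitz generators, in \cite[Proposition 2.4]{Zhu}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} states the two
theorems and proves the comparison theorem. Section \ref{sec4} records the form
of It\^o's formula that we use and some elementary estimates. Section \ref{sec5}
proves existence and uniqueness, and the comparison proof does not depend on it.
The appendix contains the Bihari--LaSalle inequality.

\section{Setting}\label{sec2}

We work on a complete probability space $(\Omega,\F,\PP)$ with the augmented
filtration $(\F_t)_{t\in[0,T]}$ of a real L\'evy process, and $\F=\F_T$. If the
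process has no Gaussian part, $W$ and $Z$ are to be omitted throughout.

{\bf Notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\nu)$, $\|\cdot\|_2$ is the norm of
$L^2:=L^2(\PP)$, and $\lambda$ is Lebesgue measure. ``A.e.'' means $\PP$-a.s.\
for $\lambda$-almost every $s$. For measurable processes this is the same as
$\PP\otimes\lambda$-a.e.

\item $\Ss$ consists of the adapted c\`adl\`ag processes $Y$ with
$\|Y\|_{\Ss}:=\|\sup_t|Y_t|\|_2<\infty$. The space $L^2(W)$ consists of the
progressive $Z$ with $\E\int_0^TZ_s^2ds<\infty$, and $L^2(\tilde N)$ of the
predictable fields $U$ with $\E\int_0^T\|U_s\|^2ds<\infty$.

\item For a process $g$ we put $\|g\|_*:=\|\int_0^T|g_s|ds\|_2$.

\item Let $g$ be progressive with $\int_0^T|g_s|ds<\infty$ a.s. A triplet
$\Theta=(Y,Z,U)$ in $\Ss\times L^2(W)\times L^2(\tilde N)$ has {\bf drift} $g$
and {\bf terminal value} $\xi$ if \eqref{bsde} holds with $g_s$ in place of
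$f(s,Y_s,Z_s,U_s)$. It is a {\bf solution} to $(\xi,f)$ if
$g_s=f(s,\Theta_s)$.
\end{itemize}

\section{Main Results}\label{sec3}

The following conditions on
$f\colon\Omega\times[0,T]\times\R\times\R\times L^2(\nu)\to\R$ are those of
\cite{GS}. Each inequality is required a.e., for every choice of the arguments.

\begin{enumerate}[label={(A\,\arabic*)}]
\item\label{A1} $f(\cdot,y,z,u)$ is progressive for every $(y,z,u)$.

\item\label{A2} $|f(s,y,z,u)|\le F(s)+K_1(s)|y|+K_2(s)(|z|+\|u\|)$, where
$F,K_1,K_2\ge0$ are progressive, $\|F\|_*<\infty$, and
$\int_0^T(K_1+K_2^2)ds$ is essentially bounded.

\item\label{A3} $f(s,\cdot)$ is continuous a.e., and
\begin{align*}
&(y-y')\big(f(s,y,z,u)-f(s,y',z',u')\big)\\
&\qquad\le\alpha(s)\rho(|y-y'|^2)+\beta(s)|y-y'|\big(|z-z'|+\|u-u'\|\big).
\end{align*}
Here $0\le\alpha\in L^1([0,T])$ is deterministic, and $\beta$ is progressive
with $\int_0^T\beta^2ds\le c$ a.s.\ for a constant $c$. The function
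$\rho\colon[0,\infty[\to[0,\infty[$ is continuous, concave and nondecreasing,
with $\rho(0)=0$ and $\int_{0^+}dx/\rho(x)=\infty$.
\end{enumerate}
\begin{enumerate}[label={(A\,$\gamma$)}]
\item\label{Ag} Inequality \eqref{intro-gamma} holds for all $y,z$ and all
$u\le u'$ in $L^2(\nu)$. Its right-hand side may be $+\infty$.
\end{enumerate}

\begin{rem}\label{conventions}
By continuity and separability, the exceptional sets in these conditions, and in
an inequality $f\le f'$, can be chosen independently of the arguments. For
\ref{Ag}, note that only $h=u'-u\in L^1(\nu)\cap L^2(\nu)$ matters, and use the
separable norm $\|h\|+\|h\|_{L^1(\nu)}$. Approximating $\Theta$ by countably
valued processes shows that $f(s,\Theta_s)$ has a progressive version, which we
always use. We may assume $\rho>0$ on $]0,\infty[$, since otherwise
$\rho\equiv0$ by concavity and we can replace it by the identity.
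\end{rem}

\begin{thm}\label{existence}
If $\xi\in L^2$ and $f$ satisfies \ref{A1}--\ref{A3}, then $(\xi,f)$ has exactly
one solution.
\end{thm}

This is proved in Section \ref{sec5}. The further assumption
$\limsup_{x\downarrow0}\rho(x^2)/x=0$, made for existence in \cite{GS}, is not
used. We turn to the main result.

\begin{thm}\label{comparison}
Let $f$ and $f'$ satisfy \ref{A1}--\ref{A3}, possibly with different
coefficients, and let at least one of them satisfy \ref{Ag}. Suppose that
$\xi,\xi'\in L^2$, that $\xi\le\xi'$ a.s., and that
$f(s,y,z,u)\le f'(s,y,z,u)$ a.e.\ for all $(y,z,u)$. If $\Theta=(Y,Z,U)$ and
$\Theta'=(Y',Z',U')$ solve $(\xi,f)$ and $(\xi',f')$, then almost surely
$Y_t\le Y'_t$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
Put $J(d,v):=(d+v)_+^2-d_+^2-2d_+v$, so that $0\le J(d,v)\le v^2$. Let
$\bar f\in\{f,f'\}$ satisfy \ref{Ag}, and let $\alpha,\beta,\rho,c$ be its
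coefficients in \ref{A3}.

\texttt{Step 1:} A pointwise inequality.\\
Fix $(\omega,s)$ at which \ref{A3} and \ref{Ag} hold for $\bar f$ and all
arguments, and drop it from the notation. We claim that for $d:=y-y'>0$ and
$v:=u-u'$,
\begin{equation}\label{key}
\begin{split}
&2d\big(\bar f(y,z,u)-\bar f(y',z',u')\big)\\
&\qquad\le2\alpha\rho(d^2)+2\beta^2d^2+|z-z'|^2+\int_{\R_0}J(d,v(x))\,\nu(dx).
\end{split}
\end{equation}
Let $w:=\max(v,-d)$. Then $|w|\le|v|$, so $w\in L^2(\nu)$. Also $w\ge v$, that
is, $u\le u'+w$. Hence \ref{Ag} gives
\[
2d\big(\bar f(y,z,u)-\bar f(y,z,u'+w)\big)\le\int_{\R_0}2d(w-v)\,d\nu,
\]
while \ref{A3} and $2ab\le a^2+b^2$ give
\[
2d\big(\bar f(y,z,u'+w)-\bar f(y',z',u')\big)
\le2\alpha\rho(d^2)+2\beta^2d^2+|z-z'|^2+\int_{\R_0}w^2d\nu .
\]
Since $(d+v)_+=d+w$, we have $J(d,v)=w^2+2d(w-v)$. Thus the sum of the two
inequalities is \eqref{key}.

\texttt{Step 2:} Integration.\\
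The triplet $(\Delta Y,\Delta Z,\Delta U):=\Theta-\Theta'$ has terminal value
$\xi-\xi'\le0$ and drift
\[
g_s:=f(s,\Theta_s)-f'(s,\Theta'_s)\le\bar f(s,\Theta_s)-\bar f(s,\Theta'_s).
\]
The inequality uses $f\le f'$ at $\Theta'_s$ if $\bar f=f$, and at $\Theta_s$ if
$\bar f=f'$. Let $\Lambda_t:=\exp(2\int_0^t\beta^2ds)\in[1,e^{2c}]$. By It\^o's
formula (Lemma \ref{ito}) there is a martingale $L$ such that
\begin{align*}
\Lambda_t(\Delta Y_t)_+^2=\int_t^T\Lambda_s\Big[&2(\Delta Y_s)_+g_s
-2\beta(s)^2(\Delta Y_s)_+^2-\chi_{\{\Delta Y_s>0\}}|\Delta Z_s|^2\\
&-\int_{\R_0}J(\Delta Y_s,\Delta U_s(x))\,\nu(dx)\Big]ds-(L_T-L_t).
\end{align*}
The square bracket is at most $2\alpha(s)\rho((\Delta Y_s)_+^2)$. This follows
from \eqref{key} where $\Delta Y_s>0$, and from $J\ge0$ elsewhere. Taking
expectations and using Jensen's inequality, we find that the bounded function
$m(t):=\E(\Delta Y_t)_+^2$ satisfies
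\[
m(t)\le2e^{2c}\int_t^T\alpha(s)\rho(m(s))\,ds .
\]
So $m=0$ by Proposition \ref{bihari}, and right-continuity of the paths finishes
the proof.
\end{proof}

\begin{rem}
The growth condition \ref{A2} played no role in this proof. The monotonicity
inequality was needed only for $\bar f$, and the order of the generators only
along one of the two solutions.
\end{rem}

\section{Auxiliary Results}\label{sec4}

We first justify the form of It\^o's formula used above. Let $\phi(y)$ be $y^2$
or $y_+^2$, with $\phi''(0):=0$ in the second case. Put
$J_\phi(y,v):=\phi(y+v)-\phi(y)-\phi'(y)v$. As $\phi'$ is nondecreasing and
$2$-Lipschitz, $0\le J_\phi(y,v)\le v^2$.

\begin{lemma}\label{ito}
Let $(Y,Z,U)$ have drift $g$ and terminal value $\xi$. Let $\eta\ge0$ be
progressive with $\int_0^T\eta\,ds$ essentially bounded, and put
$\Lambda_t:=\exp(\int_0^t\eta\,ds)$. Then there is a martingale $L$ such that
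\begin{align*}
\Lambda_t\phi(Y_t)=\Lambda_T\phi(\xi)+\int_t^T\Lambda_s\Big[&\phi'(Y_s)g_s
-\eta_s\phi(Y_s)-\tfrac12\phi''(Y_s)Z_s^2\\
&-\int_{\R_0}J_\phi(Y_s,U_s(x))\,\nu(dx)\Big]ds-(L_T-L_t).
\end{align*}
\end{lemma}

\begin{proof}
Let $M$ be the sum of the stochastic integrals of $Z$ and $U$. For $y^2$ the
identity is It\^o's formula, with
\[
L_t=\int_0^t\Lambda_s\phi'(Y_{s-})dM_s
+\int_{]0,t]\times\R_0}\Lambda_sJ_\phi(Y_{s-},U_s(x))\tilde N(ds,dx).
\]
For $y_+^2$, apply It\^o's formula to the $C^2$-functions given by
$\phi_j(0)=\phi_j'(0)=0$ and $\phi_j''(y)=2\min(jy_+,1)$. Since
$0\le\phi_j''\le2$, dominated convergence (for ordinary and stochastic
integrals) allows us to let $j\to\infty$. The first term of $L$ is a martingale
by the Burkholder--Davis--Gundy inequality, because $\sup_t|Y_t|\,[M]_T^{1/2}$
is integrable. The second is a martingale because its integrand lies in
$L^1(\PP\otimes\lambda\otimes\nu)$.
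\end{proof}

The rest of this section is needed only for Theorem \ref{existence}. If
$\|g\|_*<\infty$, then Lemma \ref{ito} with $\phi(y)=y^2$ yields
\begin{equation}\label{energy}
\E\Lambda_tY_t^2+\E\int_t^T\!\Lambda_s\big(\eta_sY_s^2+Z_s^2+\|U_s\|^2\big)ds
=\E\Lambda_T\xi^2+2\E\int_t^T\!\Lambda_sY_sg_s\,ds .
\end{equation}
Moreover $Y_t=\E[\xi+\int_t^Tg_sds\,|\,\F_t]$, so by Doob's inequality
\begin{equation}\label{doob}
\|Y\|_{\Ss}\le2\|\xi\|_2+2\|g\|_* .
\end{equation}

We use the martingale representation theorem \cite[Section 5.3]{Applebaum} in
the following form. For each $\zeta\in L^2$ there is a unique triplet
$\Theta^\zeta=(Y^\zeta,Z^\zeta,U^\zeta)$ with drift $0$ and terminal value
$\zeta$. It depends linearly on $\zeta$, and
\begin{equation}\label{repr}
Y^\zeta_t=\E[\zeta\,|\,\F_t],\qquad
\E\int_0^T\big(|Z^\zeta_s|^2+\|U^\zeta_s\|^2\big)ds\le\E\zeta^2 .
\end{equation}

Finally, let $f$ satisfy \ref{A1}--\ref{A3}. Put $k:=1+K_1+K_2^2+\beta^2$, and
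fix an integer $\kappa$ with $\int_0^Tk\,ds\le\kappa$ a.s. Define
\[
|(y,z,u)|_s^2:=k(s)y^2+z^2+\|u\|^2,\qquad
\|\Theta\|_\Hh^2:=\E\int_0^T|\Theta_s|_s^2\,ds .
\]
Let $\Hh$ be the Hilbert space of triplets with $Y$ progressive, $Z\in L^2(W)$,
$U\in L^2(\tilde N)$ and $\|\Theta\|_\Hh<\infty$. It contains
$\Ss\times L^2(W)\times L^2(\tilde N)$. Condition \ref{A2} implies
\begin{equation}\label{growth}
|f(s,\Theta_s)|\le F(s)+2\sqrt{k(s)}\,|\Theta_s|_s,\qquad
\|f(\cdot,\Theta)\|_*\le\|F\|_*+2\sqrt\kappa\,\|\Theta\|_\Hh .
\end{equation}

\section{Proof of Theorem \ref{existence}}\label{sec5}

We construct triplets $\Theta^n$ whose drift is $f$ evaluated at a nearby
triplet $\hat\Theta^n$. Constants $C$ may change from line to line, but do not
depend on $n$, $l$ or $t$.

\texttt{Step 1:} The scheme.\\
Fix $n\ge1$, and omit the superscript $n$ in this step. Put
\[
\tau_i:=T\wedge\inf\Big\{t:\int_0^tk\,ds\ge\frac in\Big\},\qquad
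I_i:=\,]\tau_{i-1},\tau_i].
\]
Since $k\ge1$, we have $0=\tau_0\le\dots\le\tau_{n\kappa}=T$ and
$\lambda(I_i)\le\int_{I_i}k\,ds\le1/n$.

Start from $\xi_{n\kappa}:=\xi$. Given an $\F_{\tau_i}$-measurable
$\xi_i\in L^2$, define for $s\in I_i$
\[
\hat\Theta_s:=\Theta^{\xi_i}_s,\qquad g_s:=f(s,\hat\Theta_s).
\]
By \eqref{growth}, the random variables $\zeta_i:=\int_{I_i}g_sds$ and
$\Gamma_i:=\int_{I_i}|g_s|ds$ belong to $L^2$. Now set
$\xi_{i-1}:=\E[\xi_i+\zeta_i\,|\,\F_{\tau_{i-1}}]$ and
\begin{equation}\label{scheme}
\Theta_t:=\Theta^{\xi_i+\zeta_i}_t-\Big(\int_{\tau_{i-1}}^tg_sds,\,0,\,0\Big),
\qquad t\in I_i .
\end{equation}
At $t=0$ put $Y_0=\hat Y_0:=\xi_0$. The first component of the right-hand side
of \eqref{scheme} equals $\xi_{i-1}$ at $\tau_{i-1}$ and $\xi_i$ at $\tau_i$.
Hence the pieces fit together, and $\Theta$ has drift $g=f(\cdot,\hat\Theta)$
and terminal value $\xi$.

On $I_i$ we have
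$\Theta-\hat\Theta=\Theta^{\zeta_i}-(\int_{\tau_{i-1}}^{\cdot}g_sds,0,0)$. Doob's
inequality and \eqref{repr} therefore give
\[
\E\sup_{I_i}|Y-\hat Y|^2\le9\,\E\Gamma_i^2,\qquad
\E\int_{I_i}\big(|Z_s-\hat Z_s|^2+\|U_s-\hat U_s\|^2\big)ds\le\E\Gamma_i^2 .
\]
Summing over $i$ and writing $\varepsilon_n^2:=\sum_i\E\Gamma_i^2$, we obtain
\begin{equation}\label{close}
\E\sup_{t}|Y_t-\hat Y_t|^2\le9\varepsilon_n^2,\qquad
\|\Theta-\hat\Theta\|_\Hh^2\le10\varepsilon_n^2 .
\end{equation}
By \eqref{growth} and the Cauchy--Schwarz inequality on each $I_i$,
\begin{equation}\label{eps}
\varepsilon_n^2\le2\delta_n+\frac8n\|\hat\Theta\|_\Hh^2,\qquad\text{where }
\delta_n:=\E\sum_i\Big(\int_{I_i}F\,ds\Big)^2 .
\end{equation}
The last sum is at most $\int_0^TF\,ds\cdot\max_i\int_{I_i}F\,ds$. This tends to
$0$ a.s., because $\lambda(I_i)\le1/n$, and it is dominated by
$(\int_0^TF\,ds)^2$. Hence $\delta_n\to0$.

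\texttt{Step 2:} A uniform bound.\\
Let $x_n:=\|\hat\Theta^n\|_\Hh<\infty$. By \eqref{growth} and \eqref{doob},
\begin{equation}\label{gY}
\|g^n\|_*+\|Y^n\|_{\Ss}\le C(1+x_n).
\end{equation}
From \eqref{growth} and $4ab\le16a^2+b^2/4$ we get
\[
2Y^n_sg^n_s\le2|Y^n_s|F(s)+16k(s)|Y^n_s|^2+\tfrac12|\Theta^n_s|_s^2
+\tfrac12|\Theta^n_s-\hat\Theta^n_s|_s^2 .
\]
Insert this into \eqref{energy} with $\eta=17k$ and $t=0$. The two middle terms
are absorbed by the left-hand side, and \eqref{close} gives
$\|\Theta^n\|_\Hh^2\le C(1+\|Y^n\|_{\Ss}+\varepsilon_n^2)$. Together with
\eqref{close}--\eqref{gY} this yields
\[
x_n^2\le C\big(1+x_n+x_n^2/n\big).
\]
Thus $(x_n)$ is bounded. Consequently $\varepsilon_n\to0$, and the norms
$\|g^n\|_*$, $\|Y^n\|_{\Ss}$ and $\|\Theta^n\|_\Hh$ are bounded.

\texttt{Step 3:} The Cauchy property and uniqueness.\\
Let $\Delta$ denote the difference of the objects with indices $n$ and $l$.
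Apply \eqref{energy} to $\Delta\Theta$ with $\eta=5k$. By \eqref{close}, Step 2
and the Cauchy--Schwarz inequality, replacing $\Delta\Theta$ by
$\Delta\hat\Theta$ changes each term by at most
$C(\varepsilon_n+\varepsilon_l)$. Hence
\begin{align*}
&\E\Lambda_t|\Delta\hat Y_t|^2
+\E\int_t^T\Lambda_s\big(4k(s)|\Delta\hat Y_s|^2+|\Delta\hat\Theta_s|_s^2\big)ds\\
&\qquad\le C(\varepsilon_n+\varepsilon_l)
+2\E\int_t^T\Lambda_s\Delta\hat Y_s\,\Delta g_s\,ds .
\end{align*}
Since $\Delta g_s=f(s,\hat\Theta^n_s)-f(s,\hat\Theta^l_s)$, condition \ref{A3}
and $2ab\le2a^2+b^2/2$ give
\[
2\Delta\hat Y_s\,\Delta g_s\le2\alpha(s)\rho(|\Delta\hat Y_s|^2)
+4k(s)|\Delta\hat Y_s|^2+\tfrac12|\Delta\hat\Theta_s|_s^2 .
\]
With $m(t):=\E|\Delta\hat Y_t|^2$, Jensen's inequality leads to
\begin{equation}\label{cauchy}
m(t)+\frac12\E\int_t^T|\Delta\hat\Theta_s|_s^2ds
\le C(\varepsilon_n+\varepsilon_l)+C\int_t^T\alpha(s)\rho(m(s))ds .
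\end{equation}
Proposition \ref{bihari} shows that $\sup_tm(t)\to0$ as $n,l\to\infty$. Then
\eqref{cauchy} at $t=0$ shows that $(\hat\Theta^n)$ is a Cauchy sequence in
$\Hh$.

For two solutions of $(\xi,f)$ the same computation applies with
$\hat\Theta=\Theta$. It gives \eqref{cauchy} without the term
$C(\varepsilon_n+\varepsilon_l)$, and uniqueness follows.

\texttt{Step 4:} The limit.\\
Let $\Theta=(Y,Z,U)$ be the limit in $\Hh$ of $(\hat\Theta^n)$. By \eqref{close}
it is also the limit of $(\Theta^n)$. Choose a subsequence with
$\sum_j\|\hat\Theta^{n_j}-\Theta\|_\Hh<\infty$. Then
\[
R_s:=|\Theta_s|_s+\sum_j|\hat\Theta^{n_j}_s-\Theta_s|_s
\]
belongs to $L^2(\PP\otimes\lambda)$, and $\hat\Theta^{n_j}\to\Theta$ a.e. By
continuity of $f$, we have $g^{n_j}\to f(\cdot,\Theta)$ a.e. By \eqref{growth},
these processes are dominated by $F+2\sqrt k\,R$, and
$\|F+2\sqrt k\,R\|_*<\infty$. Dominated convergence, first in $s$ and then in
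$\omega$, gives $\|g^{n_j}-f(\cdot,\Theta)\|_*\to0$.

Applying \eqref{doob} to differences shows that $(Y^{n_j})$ converges in $\Ss$.
Its limit agrees with $Y$ a.e., and we take it as our version of $Y$. Every term
in the equation for $\Theta^{n_j}$ now converges in $L^2$ to the corresponding
term of \eqref{bsde}. Hence $\Theta$ solves $(\xi,f)$.\qed

\appendix
\section{Appendix}

{\bf The Bihari--LaSalle inequality.} We include the short classical proof of
the version we use.

\begin{prop}\label{bihari}
Let $\rho$ be as in \ref{A3} and positive on $]0,\infty[$, and let
$0\le a\in L^1([0,T])$. For every $\varepsilon>0$ there is a $\delta>0$ such
that every bounded Borel function $m\ge0$ with
\[
m(t)\le\delta+\int_t^Ta(s)\rho(m(s))ds,\qquad t\in[0,T],
\]
satisfies $m\le\varepsilon$. In particular, if this inequality holds with
$\delta=0$, then $m=0$.
\end{prop}

\begin{proof}
Choose $\delta\in\,]0,\varepsilon[$ with
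$\int_\delta^\varepsilon dx/\rho(x)>\int_0^Ta\,ds$, and call the right-hand side
$r(t)$. Then $r$ is absolutely continuous, $r\ge\delta=r(T)$, and
$-r'=a\rho(m)\le a\rho(r)$ almost everywhere. Dividing by $\rho(r)$ and
integrating gives $\int_\delta^{r(0)}dx/\rho(x)\le\int_0^Ta\,ds$. Hence
$m\le r(0)<\varepsilon$.
\end{proof}

\end{document}
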